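\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Liv\v{s}ic regularity by averaging]{Liv\v{s}ic regularity for Gibbs--Markov maps\\ by averaging over inverse branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gou\"ezel proved that, over a probability preserving Gibbs--Markov map, every measurable solution $u$ of $f=u-u\circ T$ is bounded and piecewise Lipschitz, provided the local Lipschitz constants of $f$ are integrable. We give a short proof that uses only bounded distortion and basic measure theory. We telescope the equation along the inverse branches of $T^n$, average over the branches, and let $n\to\infty$. The argument also gives a sharp bound on the Lipschitz constants of $u$.
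\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $(X,d)$ be a bounded metric space with a Borel probability measure $m$, and let $T:X\to X$ preserve $m$. Let $\alpha$ be a partition of $X$ into (countably many) sets of positive measure. Following \cite{G06}, we call $T$ \emph{Gibbs--Markov} if the following conditions hold outside a null subset of $X$.
\begin{itemize}
\item[(M)] For each $a\in\alpha$, the image $Ta$ is a union of elements of $\alpha$, and $T:a\to Ta$ is invertible.
\item[(E)] There is $\lambda>1$ such that $d(Tx,Ty)\ge\lambda d(x,y)$ for $x,y\in a\in\alpha$.
\item[(D)] There is $C$ such that the inverse Jacobian $g=\mathrm{d}m/\mathrm{d}(m\circ T)$ satisfies $|1-g(x)/g(y)|\le Cd(Tx,Ty)$ for $x,y\in a\in\alpha$.
\item[(BIP)] There are $b_1,\dots,b_r\in\alpha$ such that every $a\in\alpha$ satisfies $a\subset Tb_i$ and $b_j\subset Ta$ for some $i,j$.
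\end{itemize}
Let $\alpha_*$ be the partition generated by the images $Ta$. Let $G$ be a locally compact abelian group with an invariant metric, written $|z-z'|$. For $h:X\to G$ and $Z\subset X$, let $Dh(Z)\in[0,\infty]$ be the least Lipschitz constant of $h$ on a subset of full measure in $Z$. The infimum is attained, by taking a countable intersection.

\begin{theorem}[Gou\"ezel {\cite[Theorem 1.1]{G06}}]\label{thm:G}
Let $T$ be a probability preserving Gibbs--Markov map, and let $f:X\to G$ satisfy $\sum_{a\in\alpha}m(a)Df(a)<\infty$. If $u:X\to G$ is measurable and $f=u-u\circ T$ almost everywhere, then $\sup_{a_*\in\alpha_*}Du(a_*)<\infty$ and $u$ is essentially bounded.
\end{theorem}

\subsection*{Previous proofs}
Results of this kind go back to Liv\v{s}ic \cite{L}. The difficulty in Theorem~\ref{thm:G} is that $u$ is only measurable and the constants $Df(a)$ may be unbounded.

To my knowledge, the original proof is the only one in the literature that covers the full statement. It selects one orbit that spends long stretches in a fixed finite part of $\alpha$. The selection uses Birkhoff's theorem, martingale convergence, and Lamperti's Borel--Cantelli lemma for dependent events, whose hypothesis is checked with a Doeblin--Fortet inequality for the transfer operator. This gives regularity on one element of $\alpha$. Two further arguments, using transitivity, ergodicity, a return-time decomposition and big images, spread the regularity and make it uniform.

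Related results hold under other hypotheses.
\begin{itemize}
\item Aaronson and Denker \cite[Corollary 2.3]{AD} treat mixing Gibbs--Markov maps and $\R^d$-valued $f$ with uniformly bounded Lipschitz constants.
\item Bruin, Holland and Nicol \cite{BHN} treat Lie group valued cocycles over Markov systems, either uniformly H\"older or with prescribed singularities. They follow a typical backward orbit in the natural extension and use martingale convergence.
\item For mixing $T$ and real $f\in L^2$, Gou\"ezel \cite{G10} shows that $u$ is bounded when $\sum m(a)Df(a)^\eta<\infty$ for some $\eta\in(0,1]$.
\item Morris \cite{M} proves an abstract regularity theorem for real cocycles by analytic perturbation of transfer operators. It requires multiplication by $f$ to be bounded on the underlying Banach space. Random and sequential versions are given in \cite{BDH}.
\end{itemize}

\subsection*{What is new}
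We prove the following inequality directly. It needs neither (BIP) nor ergodicity.

\begin{theorem}\label{thm:main}
Let $T$ preserve $m$ and satisfy \textup{(M), (E), (D)}. If $u:X\to G$ is measurable and $f=u-u\circ T$ almost everywhere, then
\[
\sum_{a\in\alpha}m(a)\,Du(Ta)\le\frac1{\lambda-1}\sum_{a\in\alpha}m(a)\,Df(a).
\]
\end{theorem}

\begin{proof}[Theorem \ref{thm:main} implies Theorem \ref{thm:G}]
The sets $Tb_1,\dots,Tb_r$ cover $X$. An element $a_*$ of $\alpha_*$ lies in every image that it meets, hence in some $Tb_i$. Therefore
\[
Du(a_*)\le\max_i Du(Tb_i)\le\frac{\sum_a m(a)Df(a)}{(\lambda-1)\min_i m(b_i)}.
\]
Outside a null set, $u$ is thus Lipschitz on each of finitely many bounded sets that cover $X$. So $u$ is essentially bounded.
\end{proof}

Telescoping along contracting orbits is Liv\v{s}ic's idea, and it is also used in \cite{G06,BHN}. Weighting branches by the measures of their cylinders is familiar from transfer operator estimates. It appears in \cite[Lemma 2.3]{G06}, at a stage where $u$ is already known to be Lipschitz on each element of $\alpha$.

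The new point is that, after a truncation, this average can be taken \emph{before} anything is known about $u$. Invariance of $m$ bounds the main term, and the error tends to zero in $L^1$. No orbit has to be selected and no regularity has to be spread. The proof therefore uses no ergodic theorem, martingale convergence, recurrence estimate, natural extension or transfer operator.

Section~\ref{sec:prelim} fixes notation and reproves two standard facts. Section~\ref{sec:proof} contains the argument. In these two sections $G$ is assumed separable. The appendix removes this assumption.

\section{Notation and two standard facts}\label{sec:prelim}

We may assume that $\sum m(a)Df(a)<\infty$. The map $T$ and its countably many inverse branches preserve null sets. Deleting the exceptional null sets, together with all their images under compositions of these maps, we may assume that (M), (E), (D), the equation $f=u-u\circ T$ and the Lipschitz bounds $Df(a)$ hold everywhere.

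An \emph{$n$-cylinder} is a nonempty set
\[
c=[a_n,\dots,a_1]=a_n\cap T^{-1}a_{n-1}\cap\dots\cap T^{-(n-1)}a_1,\qquad a_k\in\alpha.
\]
Note that the letters are numbered backwards. By (M), $T^n:c\to Ta_1$ is a bijection. Let $v_c$ be its inverse. For $x\in Ta_1$ write $x_k=T^{n-k}v_cx$, so that $x_0=x$, $x_n=v_cx$, and $x_k\in a_k$ for $1\le k\le n$. By (E),
\begin{equation}\label{eq:contract}
d(x_k,y_k)\le\lambda^{-k}d(x,y)\qquad(x,y\in Ta_1).
\end{equation}

\begin{fact}[Approximation]\label{fact:approx}
There are functions $u_n:X\to G$, constant on each $n$-cylinder, such that $u_n\to u$ in measure.
\end{fact}

\begin{proof}
By \eqref{eq:contract}, $n$-cylinders have diameter at most $\lambda^{-n}\diam X$. Every open set is therefore a countable union of cylinders, so the cylinders generate the Borel $\sigma$-algebra. Hence every measurable set is approximated in measure by unions of $n$-cylinders as $n\to\infty$. This proves the claim for measurable functions with finitely many values. Since $G$ is separable, $u$ is a limit in measure of such functions.
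\end{proof}

\begin{fact}[Bounded distortion]\label{fact:dist}
There is a constant $B$ such that, for every cylinder $c=[a_n,\dots,a_1]$ and every measurable $h\ge0$,
\[
m(c)\int_{Ta_1}h\circ v_c\dd m\le B\int_c h\dd m.
\]
\end{fact}

\begin{proof}
The Jacobian of $v_c$ is $J(x)=\prod_{k=1}^n g(x_k)$. By (D) and \eqref{eq:contract}, $J(y)\le BJ(x)$ for $x,y\in Ta_1$, where $B=\prod_{k\ge0}(1+C\lambda^{-k}\diam X)<\infty$. Integrating in $y$ gives $m(c)\le BJ(x)$. Now multiply by $h(v_cx)$ and integrate in $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\Phi$ be the function equal to $Df(b)$ on each $b\in\alpha$. Fix $a\in\alpha$ and an integer $R\ge1$, and put $e_n=\min(R,|u-u_n|)$. By Fact~\ref{fact:approx}, $\int e_n\dd m\to0$. Let $\cC_n$ be the set of $n$-cylinders $[a_n,\dots,a_1]$ with $a_1=a$.

\medskip\noindent\textbf{Step 1: telescope.}
Let $c\in\cC_n$ and $x,y\in Ta$. We have $u(x)=u(v_cx)-\sum_{k=1}^n f(x_k)$, and likewise for $y$. So \eqref{eq:contract} gives
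\[
|u(x)-u(y)|\le L(c)\,d(x,y)+|u(v_cx)-u(v_cy)|,\qquad L(c):=\sum_{k=1}^n\lambda^{-k}Df(a_k).
\]
Since $u_n(v_cx)=u_n(v_cy)$, the triangle inequality yields
\begin{equation}\label{eq:branch}
\min\bigl(R,|u(x)-u(y)|\bigr)\le L(c)\,d(x,y)+e_n(v_cx)+e_n(v_cy).
\end{equation}

\medskip\noindent\textbf{Step 2: average.}
The cylinders $c\in\cC_n$ partition $T^{-(n-1)}a$, and $\Phi\circ T^{n-k}=Df(a_k)$ on $c$. Invariance of $m$ therefore gives $\sum_{c\in\cC_n}m(c)=m(a)$ and
\begin{align*}
\sum_{c\in\cC_n}m(c)L(c)
&=\sum_{k=1}^n\lambda^{-k}\int_{T^{-(n-1)}a}\Phi\circ T^{n-k}\dd m\\
&\le\sum_{k=1}^\infty\lambda^{-k}\int_{T^{-(k-1)}a}\Phi\dd m=:M(a).
\end{align*}
Multiply \eqref{eq:branch} by $m(c)$ and sum over $\cC_n$. With $E_n=\sum_{c\in\cC_n}m(c)\,e_n\circ v_c$, we obtain, for all $x,y\in Ta$,
\begin{equation}\label{eq:average}
m(a)\min\bigl(R,|u(x)-u(y)|\bigr)\le M(a)\,d(x,y)+E_n(x)+E_n(y).
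\end{equation}

\medskip\noindent\textbf{Step 3: pass to the limit.}
By Fact~\ref{fact:dist},
\[
\int_{Ta}E_n\dd m\le B\int_X e_n\dd m\longrightarrow0.
\]
So a subsequence of $(E_n)$ tends to zero on a set $\Omega_R$ of full measure in $Ta$. Let $x,y\in\bigcap_R\Omega_R$. In \eqref{eq:average}, let $n\to\infty$ along this subsequence, and then let $R\to\infty$. This gives $m(a)|u(x)-u(y)|\le M(a)\,d(x,y)$, so $m(a)Du(Ta)\le M(a)$. Finally, sum over $a$:
\[
\sum_{a\in\alpha}m(a)Du(Ta)\le\sum_{k=1}^\infty\lambda^{-k}\int_X\Phi\dd m=\frac1{\lambda-1}\sum_{a\in\alpha}m(a)Df(a).
\]
This proves Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:G}. \qed

\section{By-products}

Nothing in this section is needed for Theorem~\ref{thm:G}.

\subsection*{The constant is sharp}
Take $Tx=qx\bmod1$ on $[0,1)$ with Lebesgue measure, where $q\ge2$ is an integer, and take $u(x)=x$. Then $\lambda=q$. For each of the $q$ branch intervals $a$ we have $Du(Ta)=1$ and $Df(a)=q-1$. So equality holds in Theorem~\ref{thm:main}.

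\subsection*{Maps without (BIP)}
If $a,b\in\alpha$ and $m(a\cap T^{-1}b)>0$, then $b\subset Ta$. Hence
\[
\sum_b m(b)Du(b)=\sum_{a,b}m(a\cap T^{-1}b)\,Du(b)\le\sum_a m(a)Du(Ta).
\]
Thus Theorem~\ref{thm:main} also gives the conclusion $\sum m(b)Du(b)<\infty$ of \cite[Theorem 1.6]{G06} under (M), (E), (D), without inducing and without transitivity.

\subsection*{A logarithmic moment suffices}
Averaging over only part of the cylinders gives a stronger form of Theorem~\ref{thm:G}.

\begin{proposition}
Theorem~\ref{thm:G} remains true if the hypothesis on $f$ is weakened to $\sum_{a\in\alpha}m(a)\log^+Df(a)<\infty$.
\end{proposition}

\begin{proof}
As before, it suffices to show that $Du(Ta)<\infty$ for each $a\in\alpha$. Since $\log^+\Phi$ is integrable, $\sum_{k\ge1}m\{\Phi>\lambda^{k/2}\}<\infty$. By dominated convergence there is $K\ge1$ with
\[
\sum_{k\ge1}m\{\Phi>K\lambda^{k/2}\}\le m(a)/2.
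\]
Discard from $\cC_n$ the cylinders with $Df(a_k)>K\lambda^{k/2}$ for some $k$. By invariance, the remaining cylinders have total measure at least $m(a)/2$. Each of them satisfies $L(c)\le K':=K/(\sqrt\lambda-1)$. Averaging \eqref{eq:branch} over them gives
\[
\min\bigl(R,|u(x)-u(y)|\bigr)\le K'd(x,y)+\frac{2}{m(a)}\bigl(E_n(x)+E_n(y)\bigr).
\]
The limit in Step 3 now yields $Du(Ta)\le K'$.
\end{proof}

\section*{Appendix: nonseparable groups}

Let $G$ be any locally compact abelian group with an invariant metric, and suppose that every $Df(a)$ is finite. We show that $u$ takes its values almost everywhere in a separable subgroup, to which the proofs above apply.

After the deletion made in Section~\ref{sec:prelim}, $X$ is covered by countably many cylinders of arbitrarily small diameter. So $X$ is separable and has at most continuum many points, and $f(X)$ is separable. The subgroup $H$ generated by $f(X)$ and a compact neighbourhood of $0$ is open and separable.

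Label the cosets of $H$ that meet $u(X)$ by distinct real numbers, and let $\bar u(x)$ be the label of $u(x)+H$. The function $\bar u$ is measurable, because every union of cosets of $H$ is open. It satisfies $\bar u-\bar u\circ T=0$, because $f(X)\subset H$. By Theorem~\ref{thm:main} for the separable group $\R$, the function $\bar u$ is almost everywhere constant on each $Ta$. These countably many sets cover $X$ up to a null set, since $m$ is invariant. Hence $u$ takes its values almost everywhere in countably many cosets of $H$, and these generate a separable subgroup. \qed

\end{document}
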